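\documentclass[10pt,conference,twocolumn]{IEEEtran}

\title{On the Optimality of the Fundamental Polytope \\
       for LP Decoding of LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb, amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\del}{\partial}
\newcommand{\defeq}{\triangleq}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newenvironment{Proof}{\noindent\emph{Proof:}}{\hfill$\square$\medskip}
\newcommand{\progbox}[2]{\par\vspace{3mm}\noindent\fbox{%
  \begin{minipage}[b]{3.35in}{\underline{\bf #1}}\par\smallskip #2
  \end{minipage}}\par\vspace{3mm}}

\begin{document}
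\maketitle

\begin{abstract}
Feldman, Wainwright, and Karger asked whether linear programming decoding gains from a tighter relaxation. We show that, for almost all regular low-density parity-check codes of column weight at least three, the threshold does not move at all. At any noise level above the threshold of the fundamental polytope, decoding at block length $N$ still fails with all redundant checks, with $N^c$ rounds of Sherali--Adams, with every symmetric linear program of size $2^{N^c}$, and with branch-and-bound trees of that size.
\end{abstract}

\section{Introduction}

This paper asks how much the threshold of linear programming (LP) decoding depends on the linear program. The decoder of Feldman et al.~\cite{FWK} optimizes over the fundamental polytope. Koetter and Vontobel~\cite{KV} proved that it has a positive noise threshold on $(J,K)$-regular low-density parity-check (LDPC) codes, and their bound was improved in~\cite{ADS,HE}. The threshold can be far from that of maximum likelihood (ML) decoding: on the binary symmetric channel (BSC) it is at most $1/K$~\cite{VKb}. Many tighter relaxations have been proposed, and they do help at moderate block lengths~\cite{HRT}. Whether tightening improves the decoder was asked in~\cite{FWK} and again in~\cite{ADS}.

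Two partial answers are known for the threshold. Bazzi and Audah~\cite{BA} showed that redundant parity checks leave it unchanged under two structural hypotheses. They derive the first from expansion beyond $2J/3$, and they conjecture the second for regular codes of large girth. Ghazi and Lee~\cite{GL} showed that, for $K\ge5$, linearly many rounds of the Sherali--Adams hierarchy~\cite{SA} correct at most a fraction $1/(K-3)$ or $1/(K-4)$ of errors, for odd or even $K$. They have a similar bound for the Lasserre hierarchy. This limits the gain to a constant factor for large degrees, but says nothing about $(3,6)$-regular codes.

We give the exact answer for all $3\le J<K$, on the BSC and on the additive white Gaussian noise (AWGN) channel. Wherever the fundamental polytope fails, an arbitrarily small increase in noise defeats every LP of size $2^{N^c}$ that respects the symmetry of the code. The same increase defeats all redundant checks, $N^c$ rounds of Sherali--Adams, and branch-and-bound on top of these (Theorem~\ref{thm:main}). Thus the threshold studied in~\cite{KV} is the point where ML decoding by branch-and-cut passes from one LP to at least $2^{N^c}$ of them. The constant $c>0$ depends on the increase in noise. We do not cover semidefinite programs, nor LPs that are neither symmetric nor of small width in the sense of Section~\ref{sec:lp}.

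Passing from a basic LP to a hierarchy is a familiar step for constraint satisfaction problems~\cite{CMM,GT}, and we borrow the use of locally sparse graphs from that work. Those constructions may violate a small fraction of the constraints, whereas a relaxation of a code enforces every parity check exactly. The size bounds of~\cite{CLRS,KMR,KL} concern one relaxation that serves all instances, whereas ours may be tailored to the code. Our main tool is a modified message-passing recursion that cancels the effect of long cycles exactly and keeps all parity checks intact.

\section{Notation and Basics}

Fix $3\le J<K$. The code $\cC\subseteq\F_2^N$ has an $M\times N$ parity-check matrix $\mH$ with column weight $J$ and row weight $K$. In its Tanner graph we write $i$ for variable nodes, $j$ for check nodes, and $\del(\cdot)$ for neighborhoods. All walks are non-backtracking. We always assume that $N$ is large.

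For $v\in\F_2^N$ let $\chi_v(x)\defeq(-1)^{\sum_i v_ix_i}$. A \emph{form} is a coset $u\in\F_2^N/\cC^\perp$, so that $\chi_u$ is well defined on $\cC$. The weight $|u|$ is the least Hamming weight in the coset, and $e_i$ is the form of the $i$-th unit vector.

The \emph{noise level} $\xi$ is the crossover probability of the BSC or the standard deviation of the AWGN channel. By symmetry we assume that the all-zeros word is sent. Up to a positive factor, the log-likelihood ratios are $\lambda_i=\pm1$ on the BSC, and $\lambda_i\sim\mathcal N(1/\xi,1)$ on the AWGN channel. The \emph{cost} of $x\in\R^N$ is $\langle\lambda,x\rangle$.

The next lemma lists all that we use about the graph. We call a graph with these four properties \emph{typical}.

\begin{Lemma}\label{lem:graph}
There are constants $\alpha,C_1>0$ such that, with $\ell\defeq\lfloor\ln N/(20C_1)\rfloor$, a uniformly random $(J,K)$-regular Tanner graph has the following properties with probability $1-o(1)$.
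\begin{itemize}
\item[T1)] Every subgraph with $s\le\sqrt N$ nodes has at most $(1+C_1/\ln N)s$ edges.
\item[T2)] At most $\sqrt N$ variable nodes are both start and end of a walk of positive length at most $8\ell$.
\item[T3)] Any $k\le\alpha N$ variable nodes have at least $(J-1.1)k$ neighbors.
\item[T4)] Every dual codeword of weight $k\le\alpha N$ is a sum of at most $k$ rows of $\mH$.
\end{itemize}
\end{Lemma}

\begin{Proof}
We use the configuration model, which is simple with probability bounded away from zero. For $Ks\le JN/2$, the expected number of subgraphs with $s$ nodes and $s+t$ edges is at most
\[
\binom{N+M}{s}\frac{2^{Ks}(s+t)!}{(JN/2)^{s+t}}\le C^s(s/N)^t .
\]
Summing over $s\le\sqrt N$ and $t>C_1s/\ln N$ gives T1 for large $C_1$. We take $C_1\ge2(K+1)$. A given ball of radius $4\ell$ contains a cycle with probability $O(K^{8\ell}/N)=O(N^{-3/4})$, which gives T2. Summing over $t>s/(10K+10)$ and $s$ up to a small multiple of $N$ gives T3. It also shows that a small set of $r$ checks has at least $(K-1.1)r$ neighbors, so that its sum has weight at least $(K-2.2)r\ge r$.

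For T4 it remains to consider $\rho M$ checks with $\rho\ge\rho_0$, where $\rho_0$ is a small constant. They are matched to a random set of $\rho JN$ variable sockets. Among such sets, choose uniformly one in which at most $\alpha N$ variables have odd count. It contains each socket with probability $\rho$, and it is determined by $J-1$ sockets per variable and the set of odd variables. Its entropy is therefore at most $(J-1)Nh_2(\rho)+Nh_2(\alpha)$, where $h_2$ is the binary entropy. So the expected number of sets of $\rho M$ rows whose sum has weight at most $\alpha N$ is at most
\[
(JN+1)\,2^{N(h_2(\alpha)-(1-J/K)h_2(\rho))}.
\]
For small $\alpha$ this excludes $\rho\in[\rho_0,1-\rho_0]$. If $\rho>1-\rho_0$ and $J$ is even, the complementary rows have the same sum. If $J$ is odd, the sum has weight at least $N/2$.
\end{Proof}

\section{LP Decoding}\label{sec:lp}

An LP decoder minimizes the cost over a polyhedron that contains $\cC$. It fails unless $0$ is the only minimizer. The standard choice~\cite{FWK,VKa} is the fundamental polytope $\cP(\mH)$. It consists of all $x$ whose restriction to each $\del(j)$ is a convex combination of even-weight words.

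\progbox{LP Decoding}{
Minimize: $\langle\lambda,x\rangle$

Subject to: $x\in\cP(\mH)$}

The cone $\cK(\mH)$ spanned by $\cP(\mH)$ consists of all $\omega\ge0$ such that, at every check, each entry is at most the sum of the others~\cite{VKa}. Equivalently, every check $j$ has symmetric pair weights $w_j(i,i')\ge0$ with
\[
\sum_{i'\in\del(j)\setminus\{i\}}w_j(i,i')=\omega_i\qquad(i\in\del(j)).
\]
We call $\omega>0$ \emph{$\kappa$-interior} if these can be chosen so that $p_j(i,i')\defeq w_j(i,i')/\omega_i\ge\kappa$ throughout.

We compare $\cP(\mH)$ with a much larger program. It has one variable $\Phi(u)$ for every form, and it asks that any $m$ forms have a joint distribution.

\progbox{LP Decoding of Width $m$}{
Minimize: $\langle\lambda,x\rangle$, where $x_i=(1-\Phi(e_i))/2$

Subject to: $\Phi(0)=1$, and $\sum_{u\in V}\Phi(u)\chi_u(y)\ge0$ for all $y\in\cC$ and all spaces $V$ of forms with $\dim V\le m$}

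Let $\cP_m$ be the set of feasible $x$. A feasible $\Phi$ defines a linear functional on functions on $\cC$ by $\pE\chi_u\defeq\Phi(u)$. The constraints say that $\pE f\ge0$ whenever $f\ge0$ depends on at most $m$ forms.

We say that a relaxation has \emph{width} $m$ if it contains $\cP_m$. Adding all redundant checks, of any weight, gives width $2$. Indeed, consecutive partial sums of a check span spaces of dimension at most two, and their distributions can be glued along the chain. Applying $r$ rounds of Sherali--Adams to $\cP(\mH)$ gives width $r+K$. A linear graphical realization of $\cC$ whose local codes have dimension at most $m$ gives width $m$, since its state bits can be chosen as forms. Cutting-plane decoders that draw on these families have the same widths, however they select their cuts.

Symmetry alone also bounds the width. Let $\cQ\subseteq\R^N\times\R^{N'}$ be defined by any number of linear equations and by $S$ affine inequalities $g_k\ge0$, and let its projection to $\R^N$ contain $\cC$. We call $\cQ$ a \emph{symmetric LP of size $S$} if every $y\in\cC$ admits a map $\varphi:\cQ\to\cQ$ and a permutation $\pi$ with $g_{\pi(k)}\circ\varphi=g_k$. Here $\varphi$ must act on $\R^N$ by replacing $x_i$ with $1-x_i$ exactly where $y_i=1$. The following argument goes back to Yannakakis~\cite{Yan}; see also~\cite{CLRS}.

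\begin{Lemma}\label{lem:sym}
The projection of a symmetric LP of size $S$ has width $\log_2S$.
\end{Lemma}

\begin{Proof}
The admissible pairs $(y,\pi)$ form a finite group. Average the slack vector of a point above $0$ over the subgroup with $y=0$. The orbit of the result assigns to each $y\in\cC$ one slack vector $b(y)$, which belongs to some $z(y)\in\cQ$ above $y$. Translations of $\cC$ permute the functions $b_1,\dots,b_S$. So each $b_k$ is invariant under a subcode of index at most $S$, and depends on at most $\log_2S$ forms. If $\Phi$ is feasible at this width, then $\pE z$ satisfies the equations of $\cQ$, has slacks $\pE b_k\ge0$, and projects to $x$.
\end{Proof}

It therefore suffices to turn a pseudo-codeword $\omega\in\cK(\mH)$ into a similar point of $\cP_m$, with $m$ a power of $N$.

\section{Message Passing}\label{sec:mp}

In this section we fix a typical graph and $\kappa\in(0,1/2]$. Put
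\[
R\defeq\lfloor(1-\kappa)^{-\ell/30}\rfloor,\qquad\varepsilon\defeq R^{-28}.
\]
Then $R$ grows as a power of $N$, and $R\le N^{1/4}$. Let $q\defeq N^c\le\kappa R$, where $c>0$ is chosen at the end of the section. We also fix a $\kappa$-interior $\omega\in[1/q,1]^N$. All of its pair weights are at least $\kappa/q\ge1/R$.

A set $A$ of nodes is \emph{closed} if it contains all neighbors of its checks, and all walks of length at most $8\ell$ with both ends in $A$.

\begin{Lemma}\label{lem:closure}
Any set $T$ of at most $N^{1/3}$ nodes lies in a closed set of at most $|T|\ln N$ nodes. Two given nodes are joined by at most two walks of any given length up to $2\ell$.
\end{Lemma}

\begin{Proof}
Starting from $T$, repeatedly add a walk of length at most $8\ell+2$ whose ends are in the set and whose non-empty interior is outside it. Each step adds more edges than nodes. After $k\le3|T|+1$ steps, T1 gives
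\[
k-|T|\le\frac{C_1}{\ln N}\bigl(|T|+(8\ell+1)k\bigr)\le\frac{|T|+k}{2}.
\]
So the process stops within $3|T|$ steps. Adding the neighbors of all checks now gives a closed set of the stated size.

By T1, the union of three walks of length at most $2\ell$ with common ends has at most one cycle. Its universal cover is a finite tree, or a line with finite trees attached. In either case at most two lifts of one end have a given distance from a lift of the other.
\end{Proof}

Let $A$ be closed with $|A|\le R$, and put $\del_A(i)\defeq\del(i)\cap A$. The \emph{edges of $A$} are the edges $(i,j)$ with $j\in A$. Let $\cC_A$ be the code that the checks of $A$ define on the variables of $A$.

We first build a random word of $\cC_A$ from the minimal trees that appear in~\cite{Wib,KV,ADS}. For an edge $(i,j)$ of $A$, the random \emph{half-tree} $\tau_{i,j}$ starts with a copy of $i$. For each $j'\in\del_A(i)\setminus\{j\}$ it picks $i'$ with probability $p_{j'}(i,i')$. It then attaches an independent copy of $\tau_{i',j'}$ by a link labeled $j'$. This is a branching process whose types are the edges of $A$. Let $B$ be its mean matrix.

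By Lemma~\ref{lem:closure}, generation $k\le\ell$ has at most $2|A|$ possible vertices. Each is present with probability at most $(1-\kappa)^k$. Hence the row sums of $B^\ell$ are at most $\varepsilon$. Call the vertices in generations $0,\ell,2\ell,\dots$ \emph{marked}, and let $Z$ be their number. Then
\begin{equation}\label{eq:tail}
\E\bigl(1+\tfrac1{2R}\bigr)^Z\le1+\tfrac1R .
\end{equation}
This follows by induction on the depth, since $(1+\frac1{2R})(1+\varepsilon(1+\frac1R)^{2R})\le1+\frac1R$. In particular the half-trees are finite.

There are two kinds of \emph{full trees}. The tree $\tau_i$ is grown like a half-tree, but uses all of $\del_A(i)$ at its root. The tree $\tau_{i,i',j}$ joins independent copies of $\tau_{i,j}$ and $\tau_{i',j}$ by a link. Their \emph{root weights} are $\omega_i$ and $w_j(i,i')$. Let $|\tau|$ be the number of vertices, and let $x(\tau)$ count the copies of each variable modulo two. For a full tree $x(\tau)\in\cC_A$, because the links labeled $j$ pair up the copies of the neighbors of $j$.

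The root weight times the probability of a full tree $\tau$ equals
\[
\wt(\tau)\defeq\prod_{\text{links}}w_j(i,i')\prod_{\text{vertices}}\omega_i^{\,1-|\del_A(i)|},
\]
wherever the root is placed. A labeled tree has no automorphisms, since links at a vertex have distinct labels and the ends of a link are distinct variables. So it arises in $|\tau|$ ways from a vertex and in $|\tau|-1$ ways from a link. Therefore
\begin{align}
\Lambda&\defeq\sum_{i\in A}\omega_i\,\E\delta_{x(\tau_i)}
 -\sum_{j\in A}\sum_{\{i,i'\}}w_j(i,i')\,\E\delta_{x(\tau_{i,i',j})}\notag\\
&=\sum_\tau\wt(\tau)\,\delta_{x(\tau)}\label{eq:levy}
\end{align}
is a non-negative measure on $\cC_A$ of mass at most $R$. Let $\Pi$ be the law of the sum of a Poisson process with intensity $\Lambda$.

We identify a signed measure $\sigma$ on $\cC_A$ with its transform $v\mapsto\sum_x\sigma(x)\chi_v(x)$, where $v$ is supported in $A$. The transform of $\Pi$ can be computed by passing messages $\mu_{i,j}$ on the edges of $A$.

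\progbox{Tree Recursion}{
Given $v$ and $\mu$, let
\begin{align*}
\nu_{j,i}&:=\sum_{i'\in\del(j)\setminus\{i\}}p_j(i,i')\,\mu_{i',j},\\
F_v(\mu)_{i,j}&:=(-1)^{v_i}\prod_{j'\in\del_A(i)\setminus\{j\}}\nu_{j',i}.
\end{align*}}

With it goes a functional of Bethe type~\cite{YFW},
\begin{align*}
\Psi_A(v,\mu)\defeq{}&\sum_{i\in A}\omega_i\Bigl(1-(-1)^{v_i}\prod_{j\in\del_A(i)}\nu_{j,i}\Bigr)\\
&-\sum_{j\in A}\sum_{\{i,i'\}}w_j(i,i')\,(1-\mu_{i,j}\mu_{i',j}).
\end{align*}
The messages $\mu^\circ_{i,j}\defeq\E\chi_v(x(\tau_{i,j}))$ are a fixed point of $F_v$. By \eqref{eq:levy} we have $\Psi_A(v,\mu^\circ)=2\Lambda\{\chi_v=-1\}$, and the transform of $\Pi$ is $\exp(-\Psi_A(v,\mu^\circ))$.

We cannot use this as $\Phi$, because it depends on $A$. Adding a long path to $A$ may change it by a negative power of $N$, while the constraints of $\cP_m$ involve probabilities as small as $2^{-m}$. We remove the dependence by dividing out whatever a message has carried linearly for $\ell$ generations. For each edge $(i,j)$ fix two further neighbors $i',i''$ of $j$, independently of $A$.

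\progbox{Modified Tree Recursion}{
Given $v$ and $\mu$, let
\begin{align*}
d(\mu)_{i,j}&:=\tfrac12\bigl(1+\mu_{i',j}\mu_{i'',j}-\mu_{i,j}(\mu_{i',j}+\mu_{i'',j})\bigr),\\
T_v(\mu)_e&:=\frac{F_v^\ell(\mu)_e}{1-(B^\ell d(\mu))_e}.
\end{align*}}

The expression $d$ has two useful features. It is unchanged when all messages at one check change sign. If at most one message at $j$ differs from one, then $d(\mu)_{i,j}=1-\mu_{i,j}$.

\begin{Lemma}\label{lem:exact}
The map $T_v$ has a unique fixed point $\mu$ in the box $\|\mu\|_\infty\le1+R^{-2}$. The value $\Psi_A(v)\defeq\Psi_A(v,\mu)$ does not change when a check of $A$ is added to $v$. Moreover, $\Psi_{A'}(v)=\Psi_A(v)$ for every closed $A'\supseteq A$ with $|A'|\le R$.
\end{Lemma}

\begin{Proof}
The number $F_v^\ell(\mu)_e$ is the expectation of a sign times the product of the messages in generation $\ell$ of $\tau_e$. That generation has at most $2R$ vertices, and its expected size is at most $\varepsilon$. On the box, $F_v^\ell$ is thus bounded by $1+\varepsilon$ and is $2\varepsilon$-Lipschitz. The term $B^\ell d$ is bounded by $3\varepsilon$ and is $4\varepsilon$-Lipschitz. So $T_v$ is a contraction of the box.

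Adding row $j$ to $v$ while negating all messages at $j$ commutes with $F_v$, and preserves $d$ and $\Psi_A(v,\mu)$. This proves the second claim.

For the third claim we work in $A'$. Since $A$ is closed, we have two facts.
\begin{itemize}
\item[a)] A walk that leaves $A$ does not return within $8\ell$ steps.
\item[b)] From a node outside $A$, at most one walk of length at most $4\ell$ ends at its first visit to $A$.
\end{itemize}
Call an edge $(i,j)$ \emph{outer} if $j\notin A$. An outer edge is \emph{near} if one of the generations $0,\dots,\ell-1$ of its half-tree can contain a variable of $A$, and \emph{far} otherwise. Let $\bar\mu$ be $\mu$ on the edges of $A$ and one elsewhere. Let $\mu'$ be $T_v(\bar\mu)$ on near edges and $\bar\mu$ elsewhere. Then $\mu'$ lies in the box. By b), a check outside $A$ has at most one near edge, so $d(\mu')_e=1-\mu'_e$ for all outer $e$.

We show that $T_v(\mu')_e=\mu'_e$ by looking at the computation tree of depth $\ell$ below $e$. If $e$ is far, this tree carries no signs and all its leaves are outer. By b), at most one leaf is near. As $F_v^\ell$ is affine in a single leaf,
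\[
F_v^\ell(\mu')_e=1-(B^\ell d(\mu'))_e,
\]
and so $T_v(\mu')_e=1$.

If $e$ is near or is an edge of $A$, then every outer leaf is far. This follows from a) if an earlier generation on the way to the leaf lies in $A$, and from b) otherwise. Hence $T_v(\mu')_e=T_v(\bar\mu)_e$, which settles the near edges. For an edge of $A$, every branch that leaves $A$ evaluates to one, and we recover the fixed-point equation of $A$. Thus $\mu'$ is the fixed point for $A'$.

It remains to compare the functionals. By a), $\nu'_{j,i}=1$ for $i\in A$ and $j\notin A$, so the terms of the nodes in $A$ are unchanged. By b), a variable $i\notin A$ has at most one $\nu'_{j,i}\ne1$. The terms of these variables therefore add up to
\[
\sum_{j\in A'\setminus A}\sum_{i\in\del(j)}\!\omega_i(1-\nu'_{j,i})
=\!\sum_{j\in A'\setminus A}\sum_{i\in\del(j)}\!\omega_i(1-\mu'_{i,j}),
\]
where we used the symmetry of $w_j$. The terms of the checks outside $A$ subtract exactly this amount.
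\end{Proof}

We have gained exact consistency, and must now recover positivity. The correction consists of extra full trees with tiny signed weights. The Poisson process contains the same trees with much larger weights, so it can absorb them. Let $U$ be the uniform distribution on $\cC_A$.

\begin{Lemma}\label{lem:pos}
The function $\exp(-\Psi_A)$ is the transform of a signed measure that is at least $-2^{-R}U$ pointwise. Moreover, $\Psi_A(v)\ge2\Lambda\{\chi_v=-1\}-1/2$.
\end{Lemma}

\begin{Proof}
Put $P\defeq\Pi+2^{-R}U$. For a signed measure $\sigma$ on $\cC_A$ define
\[
\|\sigma\|\defeq\min\{t:\ |\sigma|*P\le tP\},
\]
where $*$ is convolution. This norm is submultiplicative, dominates the total variation, and has $\|\delta_0\|=1$. Since $4^{-R}\le P\le2$, we have $\|\delta_x\|\le2\cdot4^R$ for every $x$.

If $Y$ is the number of Poisson points, then $\Lambda*\Pi$ is the law of their sum weighted by $Y$. As $\E Y\le R$, we have $\E[Y;Y>R^2]\le4^{-R}$. It follows that $\Lambda*P\le R^2\Pi+(R+1)2^{-R}U$, and so $\|\Lambda\|\le R^2$.

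Let $h=(h_e)$ be signed measures with $\|h_e\|\le R^{-16}$. For a tree $\tau$, let $G_\tau$ be the product of $(1-h_e)^{-1}$ over its marked vertices, where $e$ is the type of the vertex. A full tree inherits its marks from its at most $J$ half-trees. We claim that each random full tree satisfies
\begin{equation}\label{eq:dom}
\|\E\delta_{x(\tau)}\|\le R^9+1,\quad
\|\E[\delta_{x(\tau)}*(G_\tau-1)]\|\le R^{-3}.
\end{equation}
Indeed, $\|G_\tau-1\|\le(1-R^{-16})^{-Z}-1$. By \eqref{eq:tail}, trees with $Z>R^3$ contribute $O(4^Re^{-R^2/3})$ to either norm. The other trees have $|\tau|\le1+2R\ell Z\le R^6$. Root weights are at least $1/R$, so \eqref{eq:levy} gives
\[
\E[\delta_{x(\tau)};Z\le R^3]\le R^7\Lambda .
\]
For each of these trees $|G_\tau-1|*P\le2R^{-13}P$. Together with $\|\Lambda\|\le R^2$, this proves \eqref{eq:dom}.

Now define $\mu[h]_e(v)\defeq\E[\chi_v(x(\tau_e))\,G_{\tau_e}(v)]$. By \eqref{eq:tail} and Jensen's inequality, these messages lie in the box of Lemma~\ref{lem:exact}. By the branching property,
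\[
(1-h_e(v))\,\mu[h]_e=F_v^\ell(\mu[h])_e .
\]
A product of two messages at one check is an expectation over a full tree. So \eqref{eq:dom} gives $\|d(\mu[h])_e\|\le2R^9$, and hence $\|(B^\ell d(\mu[h]))_e\|\le R^{-16}$. By Brouwer's theorem, the continuous map $h\mapsto B^\ell d(\mu[h])$ has a fixed point. For this $h$ and every $v$, the vector $\mu[h](v)$ is the fixed point of $T_v$.

Every product in $\Psi_A$ is also an expectation over a full tree, and the root weights add up to $O(R)$. By \eqref{eq:dom},
\[
\sigma(v)\defeq\Psi_A(v,\mu^\circ)-\Psi_A(v)
\]
has $\|\sigma\|\le1/2$. This gives the second claim. For $v=0$ all messages equal one, so $\sigma$ has mass zero and $U*e^\sigma=U$. The measure in the first claim is $\Pi*e^\sigma$, and
\[
\Pi*e^\sigma+2^{-R}U=P*e^\sigma\ge(2-e^{1/2})P\ge0 .
\]
\end{Proof}

For a form $u$ with $|u|\le\sqrt R$ we can now set $\Psi(u)\defeq\Psi_A(v)$. Here $v$ is any representative of weight at most $\sqrt R$, and $A$ is any closed set of at most $R^{2/3}$ nodes that contains its support. The choices do not matter. By T4, two such representatives differ by at most $2\sqrt R$ rows. By Lemma~\ref{lem:closure}, these checks and both closed sets lie in one closed set of at most $R$ nodes, and Lemma~\ref{lem:exact} applies.

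Heavy forms can be discarded because $\Psi$ is large on them. Define $\gamma\in(0,1)$ by $(JK)^{2\gamma}(1-\kappa)=1$.

\begin{Lemma}\label{lem:decay}
If $k\ge q$ and $k^{4/\gamma}\le|u|\le\sqrt R$, then $\Psi(u)\ge k$.
\end{Lemma}

\begin{Proof}
Take $v$ of weight $|u|$ and $A$ with $|A|\le|u|\ln N$. Call $\tau$ odd if $\chi_v(x(\tau))=-1$, and put $X\defeq\sum_{\tau\text{ odd}}\wt(\tau)|\tau|$.

Call $i\in A$ bad if $\tau_i$ is odd with probability at least $1/2$. Call $j\in A$ bad if the same holds for some $\tau_{i,i',j}$. There are at most $2Xq/\kappa$ bad nodes of each kind. At a good check all products $\mu^\circ_{i,j}\mu^\circ_{i',j}$ are positive, so all messages have one sign, which the $\nu^\circ_{j,i}$ share. Add to $v$ the good checks whose sign is negative. At a good variable $(-1)^{v_i}\prod_j\nu^\circ_{j,i}>0$, so the new vector vanishes there unless a neighboring check is bad. Hence
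\[
|u|\le2(K+1)Xq/\kappa .
\]
The first $\ell$ generations of a half-tree have expected size at most
\[
\sum_{n\ge0}(1-\kappa)^n\min\{(JK)^n,2|A|\}=O(|A|^{1-\gamma}),
\]
and $\E Z\le2$. So $\sum_\tau\wt(\tau)|\tau|^2=\sum_i\omega_i\E|\tau_i|=O(|A|^{2-\gamma})$. By Cauchy--Schwarz,
\[
\Lambda\{\chi_v=-1\}=\Omega\Bigl(\frac{X^2}{|A|^{2-\gamma}}\Bigr)
=\Omega\Bigl(\frac{|u|^\gamma}{q^2\ln^2N}\Bigr).
\]
This is $\Omega(k^2/\ln^2N)$, and Lemma~\ref{lem:pos} finishes the proof.
\end{Proof}

We now fix the parameters. Let
\[
m\defeq2\lceil q^{5/\gamma}\rceil,\qquad W\defeq m(3m)^{4/\gamma},
\]
and take $c=c(J,K,\kappa)$ so small that $W\le\sqrt R$.

\begin{Lemma}\label{lem:point}
There is a feasible $\Phi$ of width $m$ such that
\begin{equation}\label{eq:point}
\bigl|x_i-\tfrac12(1-e^{-2\omega_i})\bigr|\le2^{-m}
\end{equation}
for all $i$ except the at most $\sqrt N$ nodes in T2. Every event $E$ that fixes $m/2$ independent forms has $\pE 1_E\le2e^{-q}$.
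\end{Lemma}

\begin{Proof}
Set $\Phi(0)\defeq1$. Set $\Phi(u)\defeq(1-2^{-m})e^{-\Psi(u)}$ for $0<|u|\le W$, and $\Phi(u)\defeq0$ otherwise.

Let $\dim V\le m$, and let $V_0$ be spanned by the forms in $V$ of weight at most $(3m)^{4/\gamma}$. A basis of such forms is supported on at most $W$ variables, so all of $V_0$ is represented on these variables. Apply Lemma~\ref{lem:pos} to their closure, and sum over the words that agree with $y\in\cC$ on $V_0$. This gives
\[
\sum_{u\in V_0}e^{-\Psi(u)}\chi_u(y)\ge-2^{-R}.
\]
On $V\setminus V_0$ we have $0\le\Phi\le e^{-3m}$ by Lemma~\ref{lem:decay}. Therefore
\[
\sum_{u\in V}\Phi(u)\chi_u(y)\ge2^{-m}-2^{-R}-2^me^{-3m}\ge0 .
\]
If $i$ is not one of the nodes in T2, then $\{i\}$ is closed and $\Psi(e_i)=2\omega_i$. As $e_i\ne0$ by T4, this gives \eqref{eq:point}.

Finally, $\pE1_E$ is at most the average of $\Phi$ over a space of dimension $m/2$. At most $(N+1)^{q^{4/\gamma}}\le2^{m/2}e^{-q}$ forms have weight below $q^{4/\gamma}$. All others have $\Phi\le e^{-q}$.
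\end{Proof}

\section{Thresholds}

Lemma~\ref{lem:point} applies to pseudo-codewords whose entries are of comparable size. To find one, we show that no pseudo-codeword is concentrated on few positions. This is a quantitative form of the asymptotic strength of~\cite{BA}. The ordering argument is adapted from~\cite{BGIKS}.

\begin{Lemma}\label{lem:spread}
There is a constant $a>0$ such that, on a typical graph, every $\omega\in\cK(\mH)$ with $\sum_i\omega_i=N$ has $\sum_i\omega_i^{1+a}=O(N)$.
\end{Lemma}

\begin{Proof}
Order the variables by decreasing $\omega_i$, and let $s_k$ be the sum of the first $k$ entries. Call an edge $(i,j)$ leading if $i$ is the first neighbor of $j$, and give each edge $(i,j)$ the weight $\omega_i$. By T3, the first $k\le\alpha N$ variables carry at least $1.9k$ leading edges and at most $1.1k$ others. By partial summation, the total weights are at least $1.9s_k$ and at most $1.1s_k$.

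Let $k'=10JKk\le\alpha N$, and add up the cone inequalities of the leading edges at the first $k$ variables. Variables beyond position $k'$ occur at most $JKk$ times, and each is at most $s_{k'}/k'$. Thus $1.9s_k\le1.2s_{k'}$. Iterating gives $s_k=O(N(k/N)^a)$ for some $a\in(0,1)$. So the $k$-th entry is $O((N/k)^{1-a})$, and the claim follows.
\end{Proof}

A \emph{branch-and-bound tree} is a binary tree, which may depend on $\lambda$. Each inner node branches on the value of a form, for instance a code bit, that is independent of the forms fixed above it. The tree \emph{certifies} the transmitted word at width $k$ if, at every leaf, all feasible $\Phi$ of width $k$ that respect the fixed values have non-negative cost.

We can now state the main result. Its proof trades noise for cost in the manner of~\cite{BGU,BA}.

\begin{Theorem}\label{thm:main}
Fix $3\le J<K$ and two noise levels $\xi<\xi'$ of the BSC or of the AWGN channel. There is a $c>0$ with the following property. Take any sequence of typical $(J,K)$-regular codes for which the word error probability of LP decoding over $\cP(\mH)$ at level $\xi$ is bounded away from zero. Then at level $\xi'$, for large $N$, the following hold with probability at least $1-e^{-cN}$.
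\begin{itemize}
\item[1)] Every relaxation of width $N^c$ contains a point of cost at most $-cN$, and therefore fails.
\item[2)] Every symmetric LP of size at most $2^{N^c}$ fails.
\item[3)] No branch-and-bound tree with at most $2^{N^c}$ leaves certifies the transmitted word at width $N^c$.
\end{itemize}
\end{Theorem}

\begin{Proof}
Couple the vectors $\lambda$ and $\lambda'$ at the two levels so that
\[
\E[\lambda'\mid\lambda]=\theta\lambda-\delta\mathbf 1,\qquad\theta\in[0,1],\ \delta>0 .
\]
On the AWGN channel, shift every entry by $\delta=1/\xi-1/\xi'$. On the BSC, turn each $+1$ into $-1$ with probability $\delta=(\xi'-\xi)/(1-\xi)$. For a constant $\Gamma\ge1$, let $f(\lambda)$ be the least cost of an $\omega\in\cK(\mH)$ with $\omega\le\Gamma$ and $\sum_i\omega_i\ge N/2$. By bounded differences or Gaussian concentration, deviations of $f$ from its mean of order $N$ have probability $e^{-\Omega(N)}$.

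If LP decoding fails on $\lambda$, some $\omega\in\cK(\mH)$ with $\sum_i\omega_i=N$ has cost at most zero. The vector $\bar\omega\defeq\min(\omega,\Gamma)$ also lies in $\cK(\mH)$. With $r=1+a/2$, Lemma~\ref{lem:spread} gives $\|\omega-\bar\omega\|_r^r=O(\Gamma^{-a/2}N)$. For the conjugate exponent $r'$ we have $\|\lambda\|_{r'}^{r'}=O(N)$ with probability $1-o(1)$. For large $\Gamma$, H\"older's inequality then shows that $\bar\omega$ has sum at least $N/2$ and cost at most $\delta N/8$.

So $f(\lambda)\le\delta N/8$ with probability bounded away from zero, and concentration gives $\E f(\lambda)\le\delta N/4$. Since $f$ is concave,
\[
\E f(\lambda')\le\theta\,\E f(\lambda)-\delta N/2\le-\delta N/4 .
\]
With probability $1-e^{-\Omega(N)}$ we therefore have $f(\lambda')\le-\delta N/5$ and $\|\lambda'\|_2\le C\sqrt N$, for a constant $C$.

Let $\omega$ attain $f(\lambda')$. For constants $\eta,t>0$, the vector $t(\omega+\eta\mathbf 1)$ is $\kappa$-interior with $\kappa=\eta/((K-1)(\Gamma+\eta))$. For small $t$ its entries lie in $[1/q,1]$. Lemma~\ref{lem:point} turns it into a point $x\in\cP_m$ with
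\[
\langle\lambda',x\rangle\le-\frac{t\delta}{5}N+C\bigl(t\eta+t^2(\Gamma+\eta)^2\bigr)N+o(N).
\]
Choosing first $\eta$ and then $t$ small makes this $-\Omega(N)$. We take the constant $c$ of the theorem small enough that also $N^c\le q$. This proves 1), and 2) follows from Lemma~\ref{lem:sym}.

For 3), cut a certifying tree at depth $m/2$. Its terminal nodes are events $E$ that partition $\cC$, so
\[
\langle\lambda',x\rangle=\sum_E\pE\bigl[1_E(y)\langle\lambda',y\rangle\bigr].
\]
Each term has absolute value at most $\|\lambda'\|_1\pE1_E$. If $E$ is a leaf and $\pE1_E>0$, then $g\mapsto\pE[1_Eg]/\pE1_E$ is feasible at width $m/2$ and respects the fixed values. So the leaves contribute non-negative terms. There are at most $2^q$ other terminal nodes, and by Lemma~\ref{lem:point} each has $\pE1_E\le2e^{-q}$. Hence $\langle\lambda',x\rangle\ge-o(1)$, a contradiction.
\end{Proof}

Define the threshold of a sequence of decoders as the supremum of the noise levels at which the word error probability tends to zero. Above the threshold of $\cP(\mH)$, the hypothesis of Theorem~\ref{thm:main} holds along a subsequence. So no relaxation of width $N^{o(1)}$, and no symmetric LP of size $2^{N^{o(1)}}$, has a larger threshold than $\cP(\mH)$. Those that tighten $\cP(\mH)$ have exactly the same threshold.

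A last observation concerns the AWGN channel below the threshold. As recalled in~\cite{KV}, the canonical completion of~\cite{VKa} prevents the word error probability $P_W$ of $\cP(\mH)$ from decaying exponentially in $N$. Tightening does not repair this either.

\begin{Theorem}
Fix $3\le J<K$. There is a $c>0$ such that, at every fixed noise level of the AWGN channel and on all sufficiently long typical codes, every relaxation of width $N^c$ and every symmetric LP of size at most $2^{N^c}$ has
\[
P_W\ge\exp(-N^{1-c}).
\]
\end{Theorem}

\begin{Proof}
Let $\Delta\defeq(J-1)(K-1)$, and fix $b$ with $\sqrt\Delta<b<K-1$. Suppose that the entries of $\omega$ at a check lie in $[s,bs]$. For a small constant $\eta$, they still satisfy the cone inequalities after $\eta s$ is subtracted from each. So a vector with such a range at every check is $\kappa$-interior with $\kappa=\eta/((K-1)b)$. Take $q$ and $m$ from Section~\ref{sec:mp} for this $\kappa$, and put $D\defeq\lfloor\log_bq\rfloor$.

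Choose $\lceil N\Delta^{-D}\rceil$ variable nodes as roots, avoiding the nodes in T2. Let $\omega_i\defeq b^{-\min(D,k_i)}$, where $2k_i$ is the distance from $i$ to the nearest root. Then $\sum_i\omega_i=O(Nb^{-D})$. Lemma~\ref{lem:point} gives $x\in\cP_m$ with $\sum_ix_i=O(Nb^{-D})$ and $x_i\ge0.4$ at the roots.

With probability at least $1/2$, the other positions contribute $O(Nb^{-D})$ to the cost of $x$. The cost is then negative if $\lambda_i\le-C(\Delta/b)^D$ at every root, for a large constant $C$. This independent event has probability $\exp(-O(N(\Delta/b^2)^D))$. Since $\Delta<b^2$, the factor $(\Delta/b^2)^D$ is at most a negative power of $N$. Lemma~\ref{lem:sym} extends the bound to symmetric LPs.
\end{Proof}

\end{document}
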